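\documentclass[aps,pre,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Universality of $S$-matrix correlations at any number of energies for deterministic plus non-Gaussian random Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider scattering by a Hamiltonian $H=H_0+\varphi$, where $H_0$ is deterministic and $\varphi$ is drawn from an orthogonal, unitary or symplectic invariant ensemble that need not be Gaussian. Under a nondegeneracy condition on the two limiting spectra, we prove that bulk $S$-matrix correlation functions of any order, at any number of energies, depend only on the symmetry class, the mean level spacing and the average $S$-matrix. This establishes both extensions conjectured by Mae and Iida for bounded $H_0$ whose limiting spectrum is not a single point. The result is uniform in the number of channels when the total coupling is bounded. For finitely many channels, resonances and time delays are universal as well.
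\end{abstract}
\maketitle

\section{Introduction}

Waves scattered by a compound nucleus, a chaotic cavity or a disordered grain fluctuate on the scale of the mean level spacing. These fluctuations appear to retain little information about the system beyond its symmetry class and its average $S$-matrix. The standard theory computes them from a Gaussian random Hamiltonian \cite{VWZ} (see Ref.~\cite{FS} for a recent review). An actual Hamiltonian has a regular part, and its irregular part has no reason to be Gaussian. One therefore wants to know whether the predictions survive for
\begin{equation}
H=H_0+\varphi,\qquad P(\varphi)\propto\exp[-N\tr V(\varphi)] .
\label{V}
\end{equation}

Two special cases were treated by supersymmetry. Hackenbroich and Weidenm\"uller \cite{HW} allowed a general $V$ with $H_0=0$. Mae and Iida \cite{MI} allowed a general $H_0$, with Gaussian $\varphi$, finitely many channels and two energy arguments. They conjectured that neither the Gaussian form nor the limit of two energies is needed.

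Later rigorous work has supplied parts of the picture. For a deterministic plus a randomly rotated matrix, Bao, Erd\H{o}s and Schnelli \cite{BES} determined the resolvent down to scales just above the level spacing. Che and Landon \cite{CL} proved universality of the level correlations in the orthogonal and unitary classes, assuming that one of the two spectra closely follows a continuous density. Scattering also involves the eigenvectors, jointly with the levels. Gaussian eigenvector statistics have been obtained from Dyson Brownian motion for Wigner matrices and related models \cite{BY,Ben,MY,BL}. Fyodorov, Khoruzhenko and Nock \cite{FKN} found the distribution of the $K$-matrix at one energy for unitary invariant ensembles. To our knowledge, the conjecture of Ref.~\cite{MI} has remained open.

In this article we prove
\begin{equation}
\EE\left[\prod_{r=1}^{n}S_{a_rb_r}\Big(E+\frac{\Delta\xi_r}{\pi}\Big)
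\prod_{r=n+1}^{n'}S^*_{a_rb_r}\Big(E+\frac{\Delta\xi_r}{\pi}\Big)\right]
=f_\beta(\xi_1,\dots,\xi_{n'};\overline S)+o(1)
\label{result}
\end{equation}
as $N\to\infty$, for arbitrary real $\xi_r$ and $\beta=1,2,4$. Here $\EE$ is the ensemble average, $\Delta$ is the mean level spacing and $\overline S$ is the asymptotic average $S$-matrix. The function $f_\beta$, which also depends on the channel indices, involves neither $H_0$ nor the distribution of $\varphi$. That distribution need not have the form (\ref{V}), and the number of channels may grow with $N$. The precise statement is at the end of Sec.~\ref{model}.

The main step is an identity, derived from rotational invariance, that splits into two parts. One part is the loop hierarchy for the levels, which has a unique solution by a theorem of Bourgade and Huang \cite{BH}. The other is a recursion that reduces every moment of the $K$-matrix to the level statistics in finitely many steps.

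\section{The model}
\label{model}

Let $W$ be a deterministic $N\times M$ matrix coupling the system to $M$ channels. With $G(z)=(H-z)^{-1}$, the scattering matrix \cite{VWZ} is
\begin{equation}
S(z)=1-2\pi iW^\dagger(z-H+i\pi WW^\dagger)^{-1}W=2(1-iK)^{-1}-1,\qquad K=\pi W^\dagger G(z)W .
\end{equation}
All matrices are written as complex matrices. For $\beta=1,4$, time reversal is $Tx=Jx^*$, where $J$ is the identity or the standard symplectic matrix, respectively, and $P^\tau=JP^{\rm T}J^{-1}$. In these classes $H_0$, $\varphi$ and $W$ are real or quaternion real. For $\beta=1,2,4$ we put $d=1,1,2$ (the level degeneracy) and $\kappa=1,0,-1$. Terms containing $T$ or $\tau$ are absent for $\beta=2$.

We make four assumptions.
\begin{itemize}
\item[(i)] The law of $\varphi$ is invariant under conjugation by the orthogonal, unitary or unitary symplectic group.
\item[(ii)] $\|H_0\|\le C$, and $\|\varphi\|\le C$ with probability tending to one. The eigenvalue distributions of $H_0$ and $\varphi$ converge weakly (the latter in probability) to fixed measures $\mu_1$ and $\mu_2$. Each has at least two points in its support, and one has at least three.
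\item[(iii)] $E$ lies in the bulk: the Stieltjes transform $m_0(z)=\int(t-z)^{-1}d(\mu_1\boxplus\mu_2)(t)$ of the free convolution has a finite limit at $E+i0$, with imaginary part $\pi\rho>0$. We set $\Delta=d/(N\rho)$.
\item[(iv)] $\tr W^\dagger W\le C$. The number $M$ is arbitrary.
\end{itemize}
The ensemble (\ref{V}) qualifies whenever $V$ is continuous and $V(t)/\log|t|\to\infty$. Its eigenvalue distribution then converges to a compactly supported measure without atoms, and its norm is bounded with probability tending to one \cite{AGZ,BG}. Assumption (iv) allows, for example, a few strong channels together with $N$ weak ones that describe absorption.

Put $F_j(w)=-1/\int(t-w)^{-1}d\mu_j(t)$. By the subordination theorem \cite{BB}, there are analytic self-maps $\omega_1,\omega_2$ of the upper half-plane with $\im\omega_j(z)\ge\im z$ and
\begin{equation}
F_1(\omega_1)=F_2(\omega_2)=\omega_1+\omega_2-z=-1/m_0(z).
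\label{sub}
\end{equation}
Appendix~\ref{appA} shows that $\omega_1(E+i0)$ exists and is not real. We define
\begin{equation}
\overline K=\pi W^\dagger[H_0-\omega_1(E+i0)]^{-1}W,\qquad \overline S=2(1-i\overline K)^{-1}-1 .
\end{equation}
Conversely, $\overline K=i(1-\overline S)(1+\overline S)^{-1}$.

We now describe the limit. Let $\{e_j\}$ be the ${\rm Sine}_\beta$ process of intensity $1/\pi$, the stationary simple point process that is the bulk limit of the Gaussian ensemble \cite{VV}. Independently, let $g_j$ be independent centered Gaussian vectors, real, complex or quaternion according to $\beta$, written as $M\times d$ matrices with $\EE g_jg_j^\dagger=1$. Define
\begin{equation}
s_\infty(\zeta)=i+\lim_{\gamma\to\infty}\sum_j\Big(\frac1{e_j-\zeta}-\frac1{e_j-i\gamma}\Big),\qquad
\Gamma(\zeta)=s_\infty(\zeta)+\sum_j\frac{g_jg_j^\dagger-1}{e_j-\zeta}.
\label{Gamma}
\end{equation}
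The limit exists in probability, as the derivation will show. The last series converges almost surely because $\sum_j(1+e_j^2)^{-1}<\infty$. Scalar functions of this kind were studied in Refs.~\cite{AW,NV}. Finally, let
\begin{equation}
K_\infty(\zeta)=\re\overline K+(\im\overline K)^{1/2}\,\Gamma(\zeta)\,(\im\overline K)^{1/2},\qquad
S_\infty=2(1-iK_\infty)^{-1}-1,
\end{equation}
where $\re$ and $\im$ denote the Hermitian real and imaginary parts. The function $f_\beta$ is the average in Eq.~(\ref{result}) with $S_\infty(\xi_r)$ in place of $S(E+\Delta\xi_r/\pi)$.

\medskip
\noindent{\bf Theorem.} {\it Assume (i)--(iv).

(a) For fixed $n,n'$ and $\xi_r$, Eq.~(\ref{result}) holds uniformly in $M$, $W$ and the channel indices. Moreover, $\EE S_{ab}(E)=\overline S_{ab}+o(1)$.

(b) Let $M$ be fixed, let $\overline S$ converge to a nonunitary matrix, and define $S_\infty$ with this limit. There is a coupling under which the following holds almost surely. The eigenvalues of $H-i\pi WW^\dagger$, in the variable $\zeta=\pi(z-E)/\Delta$, converge locally and with multiplicities to the zeros of $\det(1-iK_\infty)$. None of these zeros is real. On compact sets avoiding them, $S(E+\Delta\zeta/\pi)\to S_\infty(\zeta)$ uniformly.}
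\medskip

In particular, under (b) the Wigner--Smith time-delay matrices $-iS^\dagger\partial_\zeta S$ at any finite set of real $\zeta$ converge jointly in law.

\section{Derivation}
\label{deriv}

We treat the three classes together. By conditioning on the spectrum of $\varphi$ and passing to subsequences, we may take $\varphi=U\varphi_0U^\dagger$, where $U$ is Haar distributed and $\varphi_0$ is a deterministic sequence satisfying (ii).

We write $\av P=N^{-1}\tr P$, $m=\av G$ and $P_{xy}=x^\dagger Py$. Vectors $x,y,x',y'$ are deterministic and of bounded norm. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. The notation $X\prec Y$ means that, for every $\epsilon>0$, the inequality $|X|\le N^\epsilon Y$ fails with probability smaller than any power of $1/N$, uniformly in deterministic parameters. The variables to which we apply it are bounded by powers of $N$, so these estimates can be used inside averages.

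\subsection{Integration by parts}

Ward identities for the Haar measure were applied to this model in Refs.~\cite{PV,BSX}. We use the following form. Choose an orthogonal basis $\Omega_\alpha$ of the Lie algebra with $-\tr\Omega_\alpha^2=1+|\kappa|$. For every matrix $P$,
\begin{equation}
\sum_\alpha\Omega_\alpha P\Omega_\alpha=-\tr P+\kappa P^\tau,\qquad
\sum_\alpha\Omega_\alpha\tr(\Omega_\alpha P)=-\hat P,\qquad \hat P=P-|\kappa|P^\tau .
\label{cas}
\end{equation}
Let $\partial_\Omega$ be the derivative with $\partial_\Omega\varphi=[\Omega,\varphi]$, extended complex linearly in $\Omega$. Then
\begin{equation}
\partial_\Omega G=G[\varphi,\Omega]G=[\Omega,G]+G[\Omega,H_0]G .
\label{dG}
\end{equation}
For a matrix function $P$ of $\varphi$, put $\dv P=\sum_\alpha\tr(\Omega_\alpha\partial_{\Omega_\alpha}P)$. Invariance gives, for any smooth scalar function $\Phi$,
\begin{equation}
\EE[\Phi\dv P]=\EE[\partial_{\hat P}\Phi].
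\label{ibp}
\end{equation}

Suppose $P$ is a product of resolvents and deterministic matrices. Single out one resolvent by writing $P=B_1GB_2$, and put $P_1=B_1G$, $P_2=GB_2$. By Eq.~(\ref{cas}) and $G\varphi=1-G(H_0-z)$, this resolvent contributes
\begin{equation}
\big[\tr P_1(H_0-w)-\tr B_1\big]\tr P_2-\tr P_1\,\big[\tr (H_0-w)P_2-\tr B_2\big]+\kappa\tr\big(P_1^\tau[P_2,\varphi]\big)
\label{div}
\end{equation}
to $\dv P$. The scalar $w$ cancels and can be chosen freely. Conjugation by $U^\dagger$ exchanges the roles of $A_1=H_0$ and $A_2=\varphi$. Thus every statement about traces of resolvents and functions of $A_1$ has a counterpart for $A_2$.

\subsection{Two estimates}

From now on $\omega_j(z)$ denotes the solution of Eq.~(\ref{sub}) for the finite-$N$ eigenvalue distributions of $A_1$ and $A_2$. It converges to the limiting solution (Appendix~\ref{appA}). Let $Q_j(z)=[A_j-\omega_j(z)]^{-1}$ and $q(z)=\av{Q_1}=\av{Q_2}$.

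The first estimate is a local law. Fix $\epsilon>0$ and a large $\eta_0$. For $|\re z-E|\le N^{-1/2}$, $N^{-1+\epsilon}\le\eta=\im z\le\eta_0$ and bounded deterministic $D$,
\begin{equation}
\av{|G|}\prec1,\qquad \av{D(G-Q_1)}\prec\frac1{N\eta},\qquad (G-Q_1)_{xy}\prec\frac1{\sqrt{N\eta}} .
\label{LL}
\end{equation}

For the second estimate, let $\Pi_\ell$ be the spectral projection of $H$ onto $[E-\ell/N,E+\ell/N]$, and put $\Pi=\Pi_{N^{1/4}}$. Call a bounded deterministic real function $D$ of $A_j$ \emph{centered} if $\av{D|Q_j(E)|^2}=0$. For such $D$,
\begin{equation}
\EE\|\Pi D\Pi\|_2^2\prec N^{-1/8}.
\label{ETH}
\end{equation}
Equations (\ref{LL}) and (\ref{ETH}) are proved in Appendices \ref{appA} and \ref{appB}.

In the rest of this section $Q=Q_1(E)$, $q=\av Q$, $\Sigma=\im Q$ and $\delta=d/(N\im q)$, so that $\pi\delta/\Delta\to1$. For $z=E+\delta\zeta$ define
\begin{equation}
R(\zeta)=\delta G(z),\qquad k(\zeta)=G(z)-\re Q,\qquad s(\zeta)=\av{k(\zeta)}/\im q .
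\end{equation}
Up to a real constant, $s=d^{-1}\tr R$ is the Stieltjes transform of the rescaled levels, with each Kramers pair counted once.

Choose the real number $a$ so that $A=H_0-a$ is centered, and let $v=\av{A^2|Q|^2}/\av{|Q|^2}$. Then $A^2-v$ is also centered. Since $\mu_1$ is not a point mass, $v\ge c>0$.

Put $L=N^{1/100}$. We let $\zeta$ range over a fixed compact subset of $\mathbb C\setminus\mathbb R$ and the points $\pm iL$, $iL^2$. Equation (\ref{LL}) gives $\tr\Pi_\ell\prec\ell$ and $N(\Pi_\ell)_{xx}\prec\ell$ for $\ell\ge1$. Summing over dyadic $\ell$, we obtain $\av{|G|}\prec1$, $G_{xy}\prec1$ and
\begin{equation}
\|R\|_2+\sqrt N\|Rx\|\prec1,\qquad \|(1-\Pi)R\|_2+\sqrt N\|(1-\Pi)Rx\|\prec N^{-1/8}.
\label{HS}
\end{equation}

By a \emph{chain} we mean $N(RB_1R\cdots B_nR)_{xy}$ or $\tr(RB_1R\cdots B_nR)$, with $n\ge1$, bounded $B_i$ and possibly different arguments in the $R$'s. Every chain is $\prec1$ by Eq.~(\ref{HS}). If one $B_i$ is $A$ or $A^2-v$, write it as $\Pi B_i\Pi+(1-\Pi)B_i+\Pi B_i(1-\Pi)$. The chain is then $\prec\theta$, where
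\[
\theta=N^{-1/8}+\|\Pi A\Pi\|_2+\|\Pi(A^2-v)\Pi\|_2,\qquad \EE\theta\prec N^{-1/16}.
\]
We write $\approx$ for equality up to an error $\prec L^{-2}+L^2\theta$. To this accuracy, $A$ may be replaced by $0$ and $A^2$ by $v$ between two resolvents of a chain.

We also need one trace with a single resolvent. For $D=A^2-v$, the resolvent identity expresses the change of $\av{DG}$ between $\zeta$ and $iL^2$ as $O(L^2)$ times a chain containing $D$. Equation (\ref{LL}) at $iL^2$ therefore gives $\av{DG}\approx\av{DQ}$.

With $w=\omega_1(E)-a$ we have $Q=(A-w^*)|Q|^2$. Hence $q=-w^*\av{|Q|^2}$ and $\av{A^2Q}-\av A=w\av{AQ}=-vq^*$. It follows that
\begin{equation}
\av{A^2G}-\av A\approx v\,(m-2\re q).
\label{single}
\end{equation}

\subsection{The identity on the scale of the level spacing}

Let $\zeta$ lie in the compact set and let $\tilde\zeta=\pm iL$, with corresponding resolvents $G$ and $\tilde G$. We apply Eq.~(\ref{ibp}) to
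\begin{equation}
P=AZ,\qquad Z=Gyx^\dagger\tilde G .
\end{equation}
For $\Phi$ we take a finite product of factors $s(\xi)$ and $k_{x'y'}(\xi)$. Each factor has its own vectors and its own $\xi$ in the compact set.

Equation (\ref{div}) with $w=a$ gives
\begin{align}
\dv P={}&(\tr A^2G-\tr A)\tr Z-\tr AG\,(\tr AZ-\tilde G_{xy})+\kappa\tr\big(GA[Z,\varphi]\big)\nonumber\\
&+\big(\tr A^2Z-(AG)_{xy}\big)\tr\tilde G-\tr AZ\,(\tr A\tilde G-N)+\kappa\tr\big(Z^\tau A[\tilde G,\varphi]\big).
\end{align}
Multiply this by $\delta^2$. The terms with $\tilde G_{xy}$ and $(AG)_{xy}$ are then $\prec1/N$. In the $\kappa$ terms use $[\tilde G,\varphi]=-[\tilde G,A]$ and
\[
[Z,\varphi]=-[Z,A]+Gyx^\dagger-yx^\dagger\tilde G+\delta(\tilde\zeta-\zeta)Z .
\]
The last three summands contribute $\prec L/N$. Every remaining term contains a chain. Products of resolvents are divided differences, which we denote by square brackets; for example, $\delta\tr Z=k_{xy}[\zeta,\tilde\zeta]$. The replacement rule and Eq.~(\ref{single}) yield
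\begin{equation}
v^{-1}\delta^2\dv P\approx d\,\big(s(\zeta)+s(\tilde\zeta)\big)\,k_{xy}[\zeta,\tilde\zeta]
+\kappa\big(k_{xy}[\zeta,\zeta,\tilde\zeta]+k_{xy}[\zeta,\tilde\zeta,\tilde\zeta]\big).
\label{lhs}
\end{equation}

For the other side of Eq.~(\ref{ibp}) we use the second form of Eq.~(\ref{dG}). The commutator of $\delta^2\hat P$ with a resolvent has zero trace and matrix elements $\prec1/N$. In the remaining term,
\[
[\hat P,A]=AZA-A^2Z+|\kappa|(AZ^\tau A-Z^\tau A^2),\qquad Z^\tau=\tilde G\,(Tx)(Ty)^\dagger G .
\]
After multiplication by a resolvent on each side, every $A$ and $A^2$ stands between two resolvents. Therefore
\begin{align}
-v^{-1}\delta^2\partial_{\hat P}\,k_{x'y'}(\xi)&\approx k_{x'y}[\xi,\zeta]\,k_{xy'}[\xi,\tilde\zeta]+|\kappa|\,k_{x',Tx}[\xi,\tilde\zeta]\,k_{Ty,y'}[\xi,\zeta],\nonumber\\
-v^{-1}\delta^2\partial_{\hat P}\,s(\xi)&\approx\frac{1+|\kappa|}{d}\,k_{xy}[\xi,\xi,\zeta,\tilde\zeta].
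\label{rhs}
\end{align}
The system-dependent constant $v$ thus cancels from Eq.~(\ref{ibp}).

We insert Eqs.~(\ref{lhs}) and (\ref{rhs}) into Eq.~(\ref{ibp}) and multiply by $\zeta-\tilde\zeta$. The averaged error is $\prec L^{-1}+L^3N^{-1/16}$, a negative power of $N$. By Eq.~(\ref{LL}), the following substitutions cost $\prec L^{-1/2}$:
\begin{gather*}
s(\tilde\zeta)\to\pm i,\qquad k_{xy}(\tilde\zeta)\to\pm i\Sigma_{xy},\qquad k'_{xy}(\tilde\zeta)\to0,\\
(\zeta-\tilde\zeta)k_{xy}[\xi,\tilde\zeta]\to k_{xy}(\xi)\mp i\Sigma_{xy},\qquad
(\zeta-\tilde\zeta)k_{xy}[\xi,\xi,\zeta,\tilde\zeta]\to k_{xy}[\xi,\xi,\zeta].
\end{gather*}
For both signs we arrive at
\begin{equation}
\EE\Big[\big\{d\,(s(\zeta)\pm i)\,(k(\zeta)\mp i\Sigma)_{xy}+\kappa k'_{xy}(\zeta)\big\}\Phi+\mathcal D_\pm\Phi\Big]=O(N^{-c}).
\label{master}
\end{equation}
Here $\mathcal D_\pm$ acts on products by the Leibniz rule, with
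\begin{align*}
\mathcal D_\pm k_{x'y'}(\xi)&=k_{x'y}[\xi,\zeta]\,(k(\xi)\mp i\Sigma)_{xy'}+|\kappa|\,(k(\xi)\mp i\Sigma)_{x',Tx}\,k_{Ty,y'}[\xi,\zeta],\\
\mathcal D_\pm s(\xi)&=\frac{1+|\kappa|}{d}\,k_{xy}[\xi,\xi,\zeta].
\end{align*}

Subtracting the two equations (\ref{master}) gives the recursion
\begin{equation}
d\,\EE\big[\{k_{xy}(\zeta)-\Sigma_{xy}s(\zeta)\}\Phi\big]=\EE[\mathcal D\Phi]+O(N^{-c}),
\label{wick}
\end{equation}
where $\mathcal D$ also obeys the Leibniz rule, $\mathcal Ds(\xi)=0$, and
\[
\mathcal Dk_{x'y'}(\xi)=k_{x'y}[\xi,\zeta]\,\Sigma_{xy'}+|\kappa|\,\Sigma_{x',Tx}\,k_{Ty,y'}[\xi,\zeta].
\]

Next we add the two equations, take $\Phi=\prod_rs(\xi_r)$, and average $x=y$ over an orthonormal basis. Since $\kappa/d=2/\beta-1$ and $(1+|\kappa|)/d^2=2/\beta$, we find
\begin{equation}
\EE\Big[\Big\{s(\zeta)^2+1+\Big(\frac2\beta-1\Big)s'(\zeta)\Big\}\prod_rs(\xi_r)
+\frac2\beta\sum_rs[\xi_r,\xi_r,\zeta]\prod_{r'\ne r}s(\xi_{r'})\Big]=O(N^{-c}).
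\label{loop}
\end{equation}

\subsection{The limiting moments}

These equations imply moment bounds without factors $N^\epsilon$; for the use of loop equations in this way see Refs.~\cite{BMP,BH}. Put $\gamma=\im\zeta>0$ and $u=|s(\zeta)^2+1|$. We have $s(\zeta)^*=s(\zeta^*)$ and $|s'|\le|s|/\gamma$. Also $|s[\xi,\xi,\zeta]|\le|s|/\gamma^2$ for $\xi=\zeta,\zeta^*$.

Applying Eq.~(\ref{loop}) to the polynomial $(s^2+1)^{p-1}(s^{*2}+1)^p$ gives
\[
\EE u^{2p}\le\gamma^{-1}\EE[u^{2p-1}|s|]+8p\gamma^{-2}\EE[u^{2p-2}|s|^2]+o(1).
\]
Since $|s|^2\le1+u$, H\"older's inequality yields
\begin{equation}
\limsup_N\|s(\zeta)^2+1\|_{L^{2p}}\le C\big(\sqrt p/\gamma+p/\gamma^2\big).
\label{smom}
\end{equation}

Similarly, use Eq.~(\ref{wick}) with $y=x$ and $\Phi=k_{xx}^{p-1}k_{xx}^{*p}$. The divided differences that occur are at most $\im k_{xx}/\gamma$ in modulus. Hence $\EE|k_{xx}|^{2p}\le C\,\EE[(|s|+p/\gamma)|k_{xx}|^{2p-1}]+o(1)$. By polarization,
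\begin{equation}
\limsup_N\sup_{\|x\|=\|y\|=1}\|k_{xy}(\zeta)\|_{L^p}\le Cp ,
\label{kmom}
\end{equation}
locally uniformly in nonreal $\zeta$.

We now invoke Theorem 1.5 of Ref.~\cite{BH} (see also Corollary 2.8 of Ref.~\cite{Ri}). It concerns random functions
\[
s(\zeta)=b_0+b_1\zeta+\sum_j\Big(\frac1{e_j-\zeta}-\frac{e_j}{1+e_j^2}\Big),\qquad b_0\in\mathbb R,\quad b_1\ge0,
\]
where $\{e_j\}$ is a real multiset with $\sum_j(1+e_j^2)^{-1}<\infty$. Suppose that $\beta>0$ is rational, that $s(\zeta)$ has moments of all orders, and that Eq.~(\ref{loop}) holds with zero right-hand side for all nonreal arguments and any number of factors. The theorem states that $\{e_j\}$ is then the ${\rm Sine}_\beta$ process of intensity $1/\pi$.

By Eq.~(\ref{smom}), our functions $s$ are tight for locally uniform convergence off the real axis. Any subsequential limit has the above form, because vague limits of counting measures are counting measures. It satisfies Eq.~(\ref{loop}) exactly, by uniform integrability. Its poles therefore form the ${\rm Sine}_\beta$ process.

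Moreover, Eq.~(\ref{smom}) and $\im s\ge0$ force the limit to satisfy $s(i\gamma)\to i$ in probability as $\gamma\to\infty$. Hence $b_1=0$, and the limit is the function $s_\infty$ of Eq.~(\ref{Gamma}). Thus $s\to s_\infty$ in law and in all moments, and the rescaled levels converge to $\{e_j\}$.

We compare $k$ with $k_\infty=\Sigma^{1/2}\Gamma\Sigma^{1/2}$, where $\Gamma$ is now of size $N$. For $r=\Sigma^{1/2}g_jg_j^\dagger\Sigma^{1/2}$ and a polynomial $\Phi$ in its entries, Gaussian integration by parts gives
\[
d\,\EE[(r_{xy}-\Sigma_{xy})\Phi]=\EE[\mathcal D_0\Phi],\qquad
\mathcal D_0r_{x'y'}=r_{x'y}\Sigma_{xy'}+|\kappa|\Sigma_{x',Tx}r_{Ty,y'} .
\]
(For $\beta=4$, write $r=hh^\dagger+(Th)(Th)^\dagger$ with $h$ complex Gaussian of covariance $\Sigma/2$.) Divide by $e_j-\zeta$ and sum over $j$, conditionally on the levels. The sums converge in every $L^p$, since $\sum_j|e_j-\zeta|^{-2}=\im s_\infty/\gamma$ has all moments. We see that $(s_\infty,k_\infty)$ obeys Eq.~(\ref{wick}) exactly, and hence also Eq.~(\ref{kmom}).

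For distinct arguments, Eq.~(\ref{wick}) expresses a moment with $p$ factors $k$ through moments with $p-1$ such factors. Induction on $p$ shows that every mixed moment of $(s,k)$ differs from that of $(s_\infty,k_\infty)$ by $o(1)$, uniformly in the vectors.

The moments are analytic in the arguments and locally bounded. The convergence is therefore locally uniform and includes coinciding arguments. This also lets us replace $\delta$ by $\Delta/\pi$. The moments of $\re Q+k_\infty$ are polynomials in matrix elements of $\re Q$ and $\Sigma$, so we may replace $\omega_1(E)$ by its limit as well. After that replacement, $\pi W^\dagger(\re Q+k_\infty)W$ has the law of $K_\infty$.

\subsection{The scattering matrix}

We regard $K$ and $S$ as functions of $\zeta$, and fix any sequence of couplings and channel indices. Write $WW^\dagger=\sum_cw_cx_cx_c^\dagger$ with orthonormal $x_c$, so that $\sum_cw_c\le C$.

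An entry of $K^p$ is a linear combination of products of elements $G_{xy}$. The sum of the absolute values of its coefficients is bounded independently of $M$. Consequently, mixed moments of such entries agree with those for $K_\infty$ up to $o(1)$. In addition,
\[
\|K\|^2\le\pi^2\sum_{c,c'}w_cw_{c'}|G_{x_cx_{c'}}|^2 .
\]
Equation (\ref{kmom}) then gives $\limsup_N\EE\|K\|^p\le(Cp)^p$, and likewise for $K_\infty$.

For $\im\zeta>0$ we have $\im K\ge0$, so
\begin{equation}
(1-iK)^{-1}=\int_0^\infty e^{-t}e^{itK}dt,\qquad \|e^{itK}\|\le1 .
\label{lap}
\end{equation}
Consider the average of $\prod_r(e^{it_rK(\zeta_r)})_{a_rb_r}$, with any chosen factors conjugated. Let $h_N(t)$ be this average minus its counterpart for $K_\infty$. Every derivative of $h_N$ tends to zero at $t=0$. Derivatives of order $p$ are asymptotically bounded by $(Cp)^p$ on the whole orthant $t_r\ge0$.

By the Arzel\`a--Ascoli theorem, subsequential limits exist together with all derivatives. Each limit is real analytic on the closed orthant and has vanishing Taylor series at the origin. Hence $h_N\to0$. Dominated convergence in Eq.~(\ref{lap}) proves Eq.~(\ref{result}) for arguments in the upper half-plane.

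Now let $\xi$ be real, at distance $r_\xi$ from the nearest rescaled level. The spectral decomposition gives
\begin{equation}
\|S(\xi+i\epsilon)-S(\xi)\|\le2\|K(\xi+i\epsilon)-K(\xi)\|\le C_\xi\,\epsilon\,(1+r_\xi^{-2})\tr\im K(i),
\end{equation}
and the same holds for $S_\infty$. The trace is tight by Eq.~(\ref{kmom}) and (iv). The variable $r_\xi^{-1}$ is tight because the levels converge to ${\rm Sine}_\beta$. Since $\|S\|\le1$, letting $N\to\infty$ and then $\epsilon\to0$ proves Eq.~(\ref{result}) on the real axis.

The law of $\Gamma$ is invariant under real translations, so the analytic function $\EE S_\infty(\zeta)$ is constant in the upper half-plane. As $\Gamma(i\gamma)\to i$ in probability, the constant is $\overline S$. Bounded convergence extends this to real $\zeta$ and completes part (a).

For part (b), the bounds (\ref{smom}) and (\ref{kmom}) ensure that the limiting moments determine the law. Thus $K$ and the levels converge jointly in law, and Skorokhod's theorem gives a coupling with almost sure convergence. The matrix spectral measures of $K$ then converge vaguely. Because the $e_j$ are simple, each pole converges together with its residue, and by Vitali's theorem $K\to K_\infty$ locally uniformly off $\{e_j\}$.

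Take a disc whose boundary contains no $e_j$. Multiply the determinant and the adjugate of $1-iK$ by $\prod(e_j^{(N)}-\zeta)^d$, where the product runs over the rescaled levels in the disc. The residues have rank at most $d$, so both products are analytic in the disc. They converge uniformly there by the maximum principle.

The zeros of the first product are the eigenvalues of $H-i\pi WW^\dagger$, because
\[
\det(H-z-i\pi WW^\dagger)=\det(H-z)\det(1-iK).
\]
Its limit has no real zero. Away from the $e_j$ this holds because $K_\infty$ is Hermitian. At $e_j$ its value is a nonzero multiple of $\det B\,\det(g^\dagger B^{-1}g)$. Here $g=(\im\overline K)^{1/2}g_j$, and $B$ is the regular part of $1-iK_\infty$ at $e_j$. Nonunitarity of the limiting $\overline S$ means $\im\overline K\ne0$, so $g$ has rank $d$ almost surely. Since $\re B=1$, both determinants are nonzero. Hurwitz's theorem and Cramer's rule now give part (b).

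\section{Summary}

We have proved that the bulk $S$-matrix correlations of $H_0+\varphi$ are those of a single random function $S_\infty$, determined by $\beta$ and $\overline S$. This holds at any number of energies, for every invariant ensemble satisfying (ii), and for any number of channels with bounded total coupling.

A Gaussian matrix is the sum of two independent Gaussian matrices. Conditioning on one of them shows that, for fixed $M$, the $f_\beta$ are the correlation functions of the Gaussian ensembles. Formulas for those, such as the two-point function of Ref.~\cite{VWZ}, therefore apply to the present model.

The support condition in (ii) cannot be dropped in this generality. For $H_0=0$, the spectrum of an invariant $\varphi$ can be prescribed at will. For two projections of rank $N/2$, the spectrum of the sum is symmetric about the bulk point $E=1$, which excludes ${\rm Sine}_\beta$ statistics there.

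For the particular ensembles (\ref{V}), the condition excludes only those bounded $H_0$ whose limiting spectrum is a single point. Our argument does not cover that case, which contains the model of Ref.~\cite{HW}. Nor does it cover spectral edges or unbounded total coupling, and it gives no rate of convergence.

\appendix

\section{Derivation of Eq.~(\ref{LL})}
\label{appA}

Stability of Eq.~(\ref{sub}) was studied in Ref.~\cite{BES0}, and averaged and entrywise local laws for $\beta=1,2$ are due to Ref.~\cite{BES}. We also need arbitrary vectors and $\beta=4$, so we give a proof. Like the second paper of Ref.~\cite{BES}, it uses recursive moment estimates.

\emph{Stability.} Consider first the limiting measures. One has
\[
F_j(w)=w-\int t\,d\mu_j(t)+\int\frac{d\nu_j(t)}{t-w},
\]
with $\nu_j$ finite, positive and compactly supported. By (ii), both $\nu_j$ are nonzero and at least one is not a point mass. For $z=E+i\eta$, Eq.~(\ref{sub}) gives
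\begin{equation}
\im\omega_2-\eta=\im\omega_1\int\frac{d\nu_1(t)}{|t-\omega_1|^2},
\label{imw}
\end{equation}
and the same with the indices exchanged.

As $\eta\to0$, the $\omega_j$ stay bounded because $m_0(E+i0)\ne0$. Also $\im(\omega_1+\omega_2)$ has a positive limit. By Eq.~(\ref{imw}) and its counterpart, both imaginary parts are bounded below.

Write Eq.~(\ref{sub}) as $\Psi(\omega)=(z,z)$, where $\Psi_j(w)=w_1+w_2-F_j(w_j)$. The Jacobian determinant is $(F_1'-1)(F_2'-1)-1$. We have $|F_j'(\omega_j)-1|\le\int|t-\omega_j|^{-2}d\nu_j$, with strict inequality unless $\nu_j$ is a point mass. By Eq.~(\ref{imw}), the product of the two integrals is at most one. The Jacobian is therefore invertible for $\eta>0$ and at every limit point as $\eta\to0$. These limit points are isolated and form a connected set, so there is exactly one.

The finite-$N$ maps $\Psi_N$ converge to $\Psi$ locally uniformly. The inverse function theorem gives analytic finite-$N$ solutions $\omega(z)$ on a fixed neighborhood of $E+i[0,\eta_0]$, converging to the limiting solution. It also gives $r_0>0$ such that
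\begin{equation}
|w-\omega(z)|\le C|\Psi_N(w)-(z,z)|\qquad\text{if }|w-\omega(z)|\le r_0 .
\label{stab}
\end{equation}
We take $r_0$ so small that $\im w_j$ and $\im(w_1+w_2-z)$ are bounded below on these balls. Since $F_j'\to1$ at infinity uniformly in $N$, $r_0$ can be chosen independently of $\eta_0$.

\emph{Traces.} Put $\ell=N\eta$, $\Theta=1+\av{|G|}$ and $\hat\omega_j=(\av{A_jG}-1)/m$. Then $\hat\omega_1+\hat\omega_2-z=-1/m$. Equation (\ref{div}) with $P=DG$ and $w=\hat\omega_1$ reads
\begin{equation}
N^{-2}\dv P=Y_D+\kappa N^{-2}\tr\big(GD^\tau[G,\varphi]\big),\qquad
Y_D=m\big(\av{DG(H_0-\hat\omega_1)}-\av D\big).
\label{Y}
\end{equation}
Note that $Y_D$ is a quadratic polynomial in normalized traces, each containing one resolvent.

For bounded $D$, the $\kappa$ term is $O(\Theta/\ell)$. By the first form of Eq.~(\ref{dG}), $N^{-2}\partial_{\hat P}Y_D$ and $N^{-2}\partial_{\hat P}Y_D^*$ are $O(\Theta^2/\ell^2)$. Equation (\ref{ibp}) with $\Phi=Y_D^{p-1}Y_D^{*p}$ gives
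\begin{equation}
\EE|Y_D|^{2p}\le C_p\EE\Big[|Y_D|^{2p-1}\frac\Theta\ell+|Y_D|^{2p-2}\frac{\Theta^2}{\ell^2}\Big],
\qquad\text{hence}\qquad\|Y_D\|_{L^{2p}}\le\frac{C_p\|\Theta\|_{L^{2p}}}{\ell}.
\label{Ymom}
\end{equation}
The same holds with $A_1$ and $A_2$ exchanged.

By a net argument, the resulting high-probability bounds hold simultaneously in $\eta$ and for all $D=(A_j-w)^{-1}$ with $w$ in a compact subset of the upper half-plane. As long as $|\hat\omega-\omega|\le r_0$, the modulus of $m$ is bounded above and below, and we may set $w=\hat\omega_j$. Then $Y_D/m=m-\av{(A_j-\hat\omega_j)^{-1}}$. Equation (\ref{stab}) gives
\begin{equation}
|\hat\omega-\omega|\le C\max_D|Y_D| .
\label{close}
\end{equation}

At $\eta=\eta_0$, both $\hat\omega_j$ and $\omega_j$ equal $z-\av{A_{3-j}}+O(1/\eta_0)$. So $|\hat\omega-\omega|\le r_0/2$ there, for $\eta_0$ large. Suppose that this bound holds with high probability for all $\eta\ge\eta_1$ on a vertical line. The inequality
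\[
|G(\re z+i\eta_1)|\le C\int_{\eta_1}^\infty\im G(\re z+it)\,\frac{dt}t
\]
shows that $\Theta\prec1$ at $\eta_1$. Therefore $\Theta\prec N^{\epsilon/2}$ for $\eta\ge N^{-\epsilon/2}\eta_1$, and $Y_D\prec N^{-\epsilon/2}$ there as long as $\ell\ge N^\epsilon$. Equation (\ref{close}) and continuity in $\eta$ extend the bound to this range.

After finitely many steps, $\Theta\prec1$ on the whole domain. Equations (\ref{Ymom}) and (\ref{close}) then give $Y_D\prec1/\ell$ and $\hat\omega-\omega\prec1/\ell$. The second estimate of Eq.~(\ref{LL}) follows from
\begin{equation}
Y_{Q_1D}/m=\av{D(G-Q_1)}+(\omega_1-\hat\omega_1)\av{Q_1DG}.
\label{YQ}
\end{equation}

\emph{Matrix elements.} Take $D=Nyx^\dagger$ in Eq.~(\ref{Y}). Let $\Xi$ denote one plus a sum of boundedly many terms $|G_{x'y'}|$. We use $\|Gx\|^2=\im G_{xx}/\eta$ and $G\varphi y=y-G(H_0-z)y$.

The $\kappa$ term is $O(\Xi/\ell)$. The operator $N^{-2}\partial_{\hat P}$ gives $O(\Xi^2/\ell)$ on a matrix element of $G$ or $G^\dagger$, and $O(\Xi/\ell^2)$ on a normalized trace. The traces $m$ and $\av{H_0G}$ are bounded with high probability. The argument of Eq.~(\ref{Ymom}) thus gives
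\[
\|Y_D\|_{L^{2p}}\le C_p\Lambda\ell^{-1/2},\qquad \Lambda=1+\sup_{\|x\|=\|y\|=1}\|G_{xy}\|_{L^{2p}}<\infty .
\]
By Eq.~(\ref{YQ}), $\|(G-Q_1)_{xy}\|_{L^{2p}}\le C_p\Lambda\ell^{-1/2}$. Hence $\Lambda\le C+C_p\Lambda\ell^{-1/2}$, so $\Lambda$ is bounded. This proves the last estimate of Eq.~(\ref{LL}).

\section{Derivation of Eq.~(\ref{ETH})}
\label{appB}

Equation (\ref{ETH}) is a weak form of eigenstate thermalization. The idea of deriving such a bound from a self-improving estimate for two resolvents comes from Ref.~\cite{CES}, which treats Wigner matrices.

Let $z=E+i\eta$ with $\ell=N\eta\in\{N^{1/2},N^{1/4}\}$. Define
\[
\mathcal N=\sup_D\eta^2\,\EE\|GDG\|_1 ,
\]
where $D$ runs over centered functions of $A_1$ or $A_2$ with $\|D\|\le1$. In this appendix, $\equiv$ means equality up to an error $\prec\ell^2/N+(1+\mathcal N)/\ell$.

Take $P=BGD\tilde G$, where $B$ and $D$ are bounded functions of $H_0$ and $\tilde G=G(\tilde z)$ with $\tilde z=z$ or $z^*$. If $\tilde z=z^*$, we require $D$ to be centered. We claim that
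\begin{equation}
\eta^2\,\EE|\tr P|\prec1+\mathcal N,\qquad \eta^3\,\EE\big|\tr(P_1^\tau[P_2,\varphi])\big|\prec1+\mathcal N
\label{apri}
\end{equation}
for either choice of resolvent in Eq.~(\ref{div}).

For centered $D$ this follows from $\|GD\tilde G\|_1=\|GDG\|_1$ and $\|G\|\le1/\eta$. A bounded function is a combination of centered functions and a constant, so only $D=1$, $\tilde z=z$ remains. Cauchy's formula and Eq.~(\ref{LL}) give
\[
\eta^2|\tr BG^2|+\eta^3|\tr BG^3|\prec N\eta^2+1\le2 .
\]
Since $[G^n,\varphi]=-[G^n,H_0]$, the only further traces are $\tr(GBG^2H_0)$ and $\tr(G^2BGH_0)$. Splitting $B$ into constant and centered parts bounds these too. This proves Eq.~(\ref{apri}).

We now use $\EE\dv P=0$ and multiply it by $\eta^2/N$. In Eq.~(\ref{div}) choose $w=\omega_1(z)$ for the first resolvent and $w=\omega_1(\tilde z)$ for the second, where $\omega_1(z^*)=\omega_1(z)^*$. We replace the traces with one resolvent by means of Eq.~(\ref{LL}), and control the errors by Eq.~(\ref{apri}). With $\psi(B,D)=\eta^2\,\EE\tr(BGD\tilde G)$, the result is
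\[
q(\tilde z)\,\psi\big((H_0-\omega_1(\tilde z))B,D\big)\equiv\av{BQ_1(z)}\,\psi\big(H_0-\omega_1(z),D\big).
\]
Replace $B$ by $Q_1(\tilde z)B$, put $a_j=A_j-\omega_j(z)$, and recall the symmetry between $A_1$ and $A_2$. For functions $B,D$ of $A_j$ we obtain
\begin{equation}
q(\tilde z)\,\psi(B,D)\equiv\av{BQ_j(z)Q_j(\tilde z)}\,\psi(a_j,D).
\label{two}
\end{equation}

First let $\tilde z=z^*$ and let $B=D$ be centered. The coefficient on the right is $O(\eta)$, and $\eta\le1/\ell$. Hence $\eta^2\,\EE\tr(DGDG^\dagger)\equiv0$.

Next let $\tilde z=z$, so that $\psi$ is symmetric. We have $a_1+a_2=(H-z)+1/q(z)$, and $\psi(H-z,D)\equiv0$ for every bounded $D$. Modulo $H-z$, the matrix $a_1$ is thus a function of $A_2$ as well as of $A_1$. Equation (\ref{two}) with $B=1$ and $D=a_1$ therefore holds for both $j$. Since $\av{Q_j^2}=q^2F_j'(\omega_j)$, with the finite-$N$ functions $F_j$, it reads
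\[
\psi(a_1,a_1)+\psi(a_2,a_1)\equiv F_j'(\omega_j)\,\psi(a_j,a_1),\qquad j=1,2 .
\]
The matrix of this linear system is the Jacobian of $\Psi_N$, whose inverse is bounded. So $\psi(a_1,a_1)\equiv0$, and likewise $\psi(a_2,a_2)\equiv0$. Two more applications of Eq.~(\ref{two}) give $\psi(D,a_j)\equiv0$ and then $\psi(D,D)\equiv0$.

We combine the two cases through
\[
2\tr(D\,\im G\,D\,\im G)=\re\big[\tr(DGDG^\dagger)-\tr(DGDG)\big]
\]
and $\eta\im G\ge\Pi_\ell/2$. For every centered $D$ this gives
\begin{equation}
\EE\|\Pi_\ell D\Pi_\ell\|_2^2\prec\frac{\ell^2}N+\frac{1+\mathcal N}\ell .
\label{self}
\end{equation}

At $\ell=N^{1/2}$ we use $\mathcal N\le\eta^2\,\EE\|G\|_2^2\prec\ell$. It follows that $\EE\|\Pi'D\Pi'\|_2^2\prec1$ for $\Pi'=\Pi_{N^{1/2}}$.

At $\ell=N^{1/4}$ we have $\eta\|G\|_2\prec N^{1/8}$ and $\eta\|(1-\Pi')G\|_2\prec1$. For $\|D\|\le1$,
\[
\eta^2\|GDG\|_1\le\eta\|G\|_2\,\big(\|\Pi'D\Pi'\|_2+2\eta\|(1-\Pi')G\|_2\big),
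\]
so $\mathcal N\prec N^{1/8}$ at this scale. Substitution into Eq.~(\ref{self}) gives Eq.~(\ref{ETH}).

\begin{thebibliography}{99}
\bibitem{VWZ} J. J. M. Verbaarschot, H. A. Weidenm\"uller, and M. R. Zirnbauer, Phys. Rep. {\bf 129}, 367 (1985).
\bibitem{FS} Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.
\bibitem{HW} G. Hackenbroich and H. A. Weidenm\"uller, Phys. Rev. Lett. {\bf 74}, 4118 (1995).
\bibitem{MI} N. Mae and S. Iida, arXiv:cond-mat/0008027.
\bibitem{BES} Z. Bao, L. Erd\H{o}s, and K. Schnelli, Commun. Math. Phys. {\bf 349}, 947 (2017); Adv. Math. {\bf 319}, 251 (2017).
\bibitem{CL} Z. Che and B. Landon, arXiv:1701.00513.
\bibitem{BY} P. Bourgade and H.-T. Yau, Commun. Math. Phys. {\bf 350}, 231 (2017).
\bibitem{Ben} L. Benigni, Ann. Inst. H. Poincar\'e Probab. Stat. {\bf 56}, 2822 (2020).
\bibitem{MY} J. Marcinek and H.-T. Yau, Commun. Math. Phys. {\bf 395}, 1007 (2022).
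\bibitem{BL} L. Benigni and P. Lopatto, arXiv:2606.06419.
\bibitem{FKN} Y. V. Fyodorov, B. A. Khoruzhenko, and A. Nock, arXiv:1304.4368.
\bibitem{BH} P. Bourgade and J. Huang, arXiv:2607.07617.
\bibitem{AGZ} G. W. Anderson, A. Guionnet, and O. Zeitouni, {\it An Introduction to Random Matrices} (Cambridge University Press, 2010), Sec.~2.6.
\bibitem{BG} G. Borot and A. Guionnet, Commun. Math. Phys. {\bf 317}, 447 (2013).
\bibitem{BB} P. Biane, Math. Z. {\bf 227}, 143 (1998); S. T. Belinschi and H. Bercovici, J. Anal. Math. {\bf 101}, 357 (2007).
\bibitem{VV} B. Valk\'o and B. Vir\'ag, Invent. Math. {\bf 177}, 463 (2009).
\bibitem{AW} M. Aizenman and S. Warzel, Probab. Theory Relat. Fields {\bf 163}, 61 (2015).
\bibitem{NV} J. Najnudel and B. Vir\'ag, Probab. Theory Relat. Fields {\bf 179}, 589 (2021).
\bibitem{PV} L. Pastur and V. Vasilchuk, Commun. Math. Phys. {\bf 214}, 249 (2000).
\bibitem{BSX} Z. Bao, K. Schnelli, and Y. Xu, arXiv:2001.07661.
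\bibitem{BMP} P. Bourgade, K. Mody, and M. Pain, Commun. Math. Phys. {\bf 390}, 1017 (2022).
\bibitem{Ri} V. Riabov, arXiv:2612.46321.
\bibitem{BES0} Z. Bao, L. Erd\H{o}s, and K. Schnelli, arXiv:1508.05905.
\bibitem{CES} G. Cipolloni, L. Erd\H{o}s, and D. Schr\"oder, Commun. Math. Phys. {\bf 388}, 1005 (2021).
\end{thebibliography}

\end{document}
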